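\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Qh}{\mathcal{Q}_h}
\newcommand{\ee}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp asymptotics for strong solutions of the strongly stratified Boussinesq system with large ill-prepared initial data}
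\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the viscous Boussinesq system without rotation in $\R^3$ as the Froude number $\ee$ goes to zero. The initial data contain a bounded stratified part, a vertical temperature profile, and an oscillating part of size $\ee^{-\gamma}$ with $\frac12+\delta$ derivatives. Charve proved global existence and convergence for $\gamma<\frac\delta2\leq\frac1{16}$ when the viscosity equals the thermal diffusivity, and for $\gamma<\frac{\delta}{2784}$ in general. For all diffusivities and all $\delta>0$, we prove global existence for $\gamma<\min(\frac\delta2,\frac12)$. In $L^2_tL^\infty_x$, the error is $O(\ee^{\min(\delta/2,1/2)-\gamma})$ for the horizontal velocity and $O(\ee^{\min(\delta/2,1/4)-\gamma})$ for the other components. Both exponents are optimal. At $\gamma=\frac12$, convergence to the expected limit fails even in the sense of distributions. The proof combines an endpoint Strichartz estimate for some components of the waves with two normal forms.
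\end{abstract}

\section{Introduction}

\subsection{The strongly stratified Boussinesq system}

A viscous fluid in a strong and stable vertical stratification is modelled in $\R^3$ by
\begin{equation}\label{S}\tag{$S_\ee$}
\begin{cases}
\pa_tU_\ee+v_\ee\cdot\n U_\ee-LU_\ee+\frac1\ee\cB U_\ee=-\frac1\ee(\n\Phi_\ee,0),\\
\dv v_\ee=0,\\
U_\ee(0,x)=U_0(x)+\tth_0(x_3)e_4 .
\end{cases}
\end{equation}
Here $U_\ee=(v_\ee,\theta_\ee)\in\R^4$ gathers the velocity and the potential temperature, $\ee>0$ is the Froude number, and
$$
L(v,\theta)=(\nu\D v,\nu'\D\theta),\qquad \cB(v,\theta)=(0,0,\theta,-v^3),\qquad \nu,\nu'>0 .
$$
The profile $\tth_0(x_3)$ was introduced by Charve \cite{C1,C2}, and makes $\nu'$ appear in the limit. Throughout, the first three components of $U_0$ are divergence-free, and all the data may depend on $\ee$.

\subsection{Notations}

We write $f^h=(f^1,f^2)$, $f^\perp=(-f^2,f^1)$ and $\curl_hf=\pa_1f^2-\pa_2f^1$. The Leray projector $\bP$ acts as the identity on the fourth component. The homogeneous Littlewood--Paley operators $\D_j$, $S_j$ are recalled in Section \ref{sLP}, and $B^s$ stands for $\dot B^s_{2,1}(\R^3)$. On a time interval $[0,T]$ we set
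$$
|f|_j=\|f\|_{L^\infty_TL^2}+2^{2j}\|f\|_{L^1_TL^2},\qquad \|f\|_{\cE_T}=\sum_{j\in\Z}2^{j/2}|\D_jf|_j .
$$
Note that $2^j\|f\|_{L^2_TL^2}\leq|f|_j$. The space $\cE_T$ consists of the $f\in C([0,T];B^{1/2})$ for which this norm is finite. It embeds in $L^1_TB^{5/2}$ and in $L^2_TB^{3/2}\subset L^2_TL^\infty$. We omit $T$ when $T=\infty$.

For $\delta>0$ we let
$$
\cH^\delta=B^{1/2}\cap\dot H^{\frac12+\delta}\quad\text{if }\delta\notin\{\tfrac12,1\},\qquad
\cH^\delta=B^{1/2}\cap B^{\frac12+\delta}\quad\text{if }\delta\in\{\tfrac12,1\}.
$$

\subsection{The limit system and the stratified/oscillating structure}

Let $\Qh=\n_h^\perp\D_h^{-1}\curl_h$ be the horizontal Leray projector. As in \cite{C1}, the \emph{stratified} and \emph{oscillating} parts of $f$ are
$$
f_S=(\Qh f^h,0,0),\qquad f_{osc}=f-f_S .
$$
The map $f\mapsto f_S$ is an orthogonal projector of $L^2$ which commutes with $L$. It satisfies $(\bP f)_S=f_S$ and $(\cB f)_S=\cB f_S=0$. The expected limit of $U_\ee$ is $(\tv,0,\tth)$, where $\tth=e^{\nu't\pa_3^2}\tth_0$ and the $\R^2$-valued field $\tv(t,x)$ solves
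\begin{equation}\label{lim}
\pa_t\tv-\nu\D\tv=-\Qh(\tv\cdot\n_h\tv),\qquad\dv_h\tv=0,\qquad\tv(0)=\tv_0 .
\end{equation}
This system was solved globally in $H^{\frac12+\delta}$ in \cite{C1}. We need the following critical version, proved in Section \ref{sLim}.

\begin{prop}\label{Plim}
If $\dv_h\tv_0=0$ and $\|\tv_0\|_{B^{1/2}}\leq M$, then \eqref{lim} has a unique global solution in $\cE$, and $\|\tv\|_{\cE}\leq C(\nu,M)$.
\end{prop}

\subsection{Known results}

The oscillating part is carried by the group $e^{\pm i\frac t\ee|D_h|/|D|}$. Lee and Takada \cite{LT} found its sharp decay rate $(|t|/\ee)^{-1/2}$ and its sharp Strichartz estimates (see also \cite{GT}), and applied them to global existence for $\nu=\nu'$. The limit $\ee\to0$ was studied by Widmayer \cite{W} and Takada \cite{T} without viscosity. With viscosity, it was studied by Scrobogna \cite{Sc} for strong solutions and by Charve \cite{C1} for weak solutions.

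The closest work, and to our knowledge the best result for large data of the present form, is \cite{C2}. It assumes that
\begin{itemize}
\item $\tv_0$ is bounded in $H^{\frac12+\delta}$, and $U_{0,S}^h-\tv_0=O(\ee^{\alpha_0})$ in this space;
\item $\tth_0$ is bounded in $\dot B^{-3/4}_{2,1}\cap\dot B^{-1/4+\delta}_{2,1}(\R)$;
\item $U_0\in H^{1/2}$, and $U_{0,osc}=O(\ee^{-\gamma})$ in $\dot H^{\frac12-c\delta}\cap\dot H^{\frac12+\delta}$ for some $c>0$.
\end{itemize}
The conclusion is global existence, together with convergence to $(\tv,0,\tth)$ in $L^2L^\infty$, in two cases. If $\nu=\nu'$, it holds for $\delta\leq\frac18$ and $\gamma<\frac\delta2$, at the rate $\ee^{\min(\alpha_0,k(\delta/2-\gamma))}$ for any $k<1$. For general $\nu,\nu'$, it is stated for $\delta\leq1$ and $\gamma<\frac\delta{2784}$, under further $L^{2/(1+\delta)}$ assumptions, at a rate no better than $\ee^{1/9324}$.

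\subsection{Existence, convergence and optimality}

By a global solution we mean a solution such that $U_\ee-\tth e_4\in\cE_T$ for all $T$. Uniqueness refers to this class. Set
$$
\gamma_1=\min\Big(\frac\delta2,\frac12\Big),\qquad\gamma_2=\min\Big(\frac\delta2,\frac14\Big).
$$

\begin{thm}[Global existence and convergence]\label{Th1}
For all $\nu,\nu',\delta,M>0$ there exist $c,C>0$ with the following property. Let $\ee\in\,]0,1]$, $\dv_h\tv_0=0$, and
$$
\|\tv_0\|_{\cH^\delta}+\|\tth_0\|_{\dot B^{-1/2}_{2,1}\cap\dot B^{-1/2+\delta}_{2,1}(\R)}\leq M .
$$
Put $d=\|U_{0,S}^h-\tv_0\|_{B^{1/2}}$ and $A=1+\|U_{0,osc}\|_{\cH^\delta}$. If $d+\ee^{\gamma_1}A\leq c$, then \eqref{S} has a unique global solution, and
\begin{align*}
\|U_{\ee,S}^h-\tv\|_{\cE}+\|v_\ee^h-\tv\|_{L^2L^\infty}&\leq C(d+\ee^{\gamma_1}A),\\
\|(v^3_\ee,\theta_\ee-\tth)\|_{L^2L^\infty}&\leq C(d+\ee^{\gamma_2}A).
\end{align*}
\end{thm}

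The hypotheses of \cite{C2} imply these, with $d=O(\ee^{\alpha_0})$ and $A=O(\ee^{-\gamma})$ (decrease $\delta$ slightly if it is $\frac12$ or $1$). So we obtain global existence for $\gamma<\gamma_1$, and convergence of the whole solution at the rate $\ee^{\min(\alpha_0,\gamma_2-\gamma)}$ for $\gamma<\gamma_2$, whatever $\nu$ and $\nu'$ are.

Neither exponent can be improved. To state this, define for $V=(u,\theta)$ and $V'=(u',\theta')$
\begin{equation}\label{defLam}
\Omega(u)=\pa_3u^h-\n_hu^3,\qquad\Lambda(V,V')=\Qh\big(\theta\,\Omega(u')\big).
\end{equation}

\begin{thm}[Optimality]\label{Th2}
Let $\nu,\nu',\delta>0$, and take $\tv_0=0$, $\tth_0=0$, so that the expected limit is zero. There exist $c,C>0$ such that the following holds.
\begin{enumerate}
\item Let $\ee\in\,]0,1]$ and $0<A\leq c\ee^{-\gamma_1}$. There is a datum with $U_{0,S}=0$ and $\|U_0\|_{\cH^\delta}=A$ whose solution is global and satisfies $\|v^h_\ee\|_{L^2L^\infty}\geq c\ee^{\gamma_1}A$. There is another such datum for which $\|\theta_\ee\|_{L^2L^\infty}\geq c\ee^{\gamma_2}A$.
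\item There is a Schwartz field $\Psi$, with $\Psi_S=0$ and $\Lambda(\Psi,\Psi)\neq0$, such that for $0<\eta\leq c$ and $\ee\leq\frac1{16}$ the solution with datum $U_0=\eta\,\ee^{-1/2}\Psi$ is global and
$$
\big\|U^h_{\ee,S}-\eta^2e^{\nu t\D}\Lambda(\Psi,\Psi)\big\|_{L^2L^\infty}\leq C\eta^2(\eta+\ee^{1/4}).
$$
In particular, for small fixed $\eta$, $U_\ee$ does not tend to zero in the sense of distributions.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Thus convergence in $L^2L^\infty$ holds for all oscillating parts of size $\ee^{-\gamma}$ in $\cH^\delta$ if and only if $\gamma<\gamma_2$. For the horizontal velocity alone, the condition is $\gamma<\gamma_1$.
\item Global existence for all such data with some $\gamma>\frac\delta2$ would, by the scaling \eqref{scal} below, give global existence for $(S_1)$ with arbitrarily large oscillating data. We do not decide whether solutions are global when $\delta>1$ and $\frac12<\gamma\leq\frac\delta2$. By Theorem \ref{Th2}, the expected asymptotics fail in that range.
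\item As in \cite{C2}, the function $\rho=-\frac{x_3}{g\ee^2}+\frac{\theta_\ee}{g\ee}$ turns these statements into results for the classical Boussinesq system with buoyancy force $-g\rho e_3$.
\end{enumerate}
\end{rem}

\subsection{Precise statement of the main result}

Theorem \ref{Th1} follows from a scale-invariant statement. For $a\in[0,1]$ let
\begin{gather*}
\mu_{j,a}=2^{j/2}\min(1,\sqrt\ee\,2^j)^a,\\
\|f\|_{X^a}=\sum_j\mu_{j,a}\|\D_jf\|_{L^2(\R^3)},\qquad\|g\|_{Y^a}=\sum_j2^{-j}\mu_{j,a}\|\D_jg\|_{L^2(\R)},
\end{gather*}
and measure the data by
$$
m_a=\|U_0\|_{X^a}+\|\tth_0\|_{Y^a}\|U_0\|_{B^{1/2}},\qquad d=\|U_{0,S}^h-\tv_0\|_{B^{1/2}} .
$$

\begin{thm}[Global existence and convergence, critical form]\label{Th3}
For all $\nu,\nu',M>0$ there exist $c,C>0$ with the following property. Let $\ee>0$, $U_0\in B^{1/2}$, $\dv_h\tv_0=0$ and $\|\tv_0\|_{B^{1/2}}+\|\tth_0\|_{\dot B^{-1/2}_{2,1}(\R)}\leq M$. If $d+m_1\leq c$, then \eqref{S} has a unique global solution, and
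$$
\|U_{\ee,S}^h-\tv\|_{\cE}+\|v_\ee^h-\tv\|_{L^2L^\infty}\leq C(d+m_1),\qquad
\|(v^3_\ee,\theta_\ee-\tth)\|_{L^2L^\infty}\leq Cm_{1/2}.
$$
\end{thm}

For fixed data, $m_1$ and $m_{1/2}$ tend to zero by dominated convergence. Hence no regularity above the critical one is needed for convergence. If $\tth_0=0$, the only condition on the oscillating part is smallness in $X^1$, which holds for instance if $\sqrt\ee\,\|U_{0,osc}\|_{B^{3/2}}$ is small.

\medskip
\noindent\textbf{Proof of Theorem \ref{Th1} from Theorem \ref{Th3}:} let $a\in\{\frac12,1\}$. If $\delta<a$, the Cauchy--Schwarz inequality gives $\|f\|_{X^a}\leq C\ee^{\delta/2}\|f\|_{\dot H^{1/2+\delta}}$. If $\delta\geq a$, then $\|f\|_{X^a}\leq\ee^{a/2}\|f\|_{B^{1/2+a}}\leq C\ee^{a/2}\|f\|_{\cH^\delta}$. In the same way, $\|\tth_0\|_{Y^a}\leq CM\ee^{\min(\delta,a)/2}$. Since $\|f\|_{X^a}\leq\|f\|_{B^{1/2}}$, we get $m_a\leq C(d+\ee^{\min(\delta,a)/2}A)$. $\blacksquare$

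\medskip
The proof of Theorem \ref{Th3} rests on the following observations. The dispersion degenerates near the plane $\xi_3=0$, and this is the origin of the exponent $\frac14$. On this plane, however, the symbols of $\pa_3$ and of the horizontal velocity of a wave both vanish. These two quantities satisfy an endpoint $L^2L^6$ estimate with gain $\ee^{1/2}$, and each term of $u\cdot\n=u^h\cdot\n_h+u^3\pa_3$ contains one of them. This closes the energy estimates. The vertical velocity $u^3$ may be large in $L^2L^\infty$, but it is close to $\ee\pa_t\theta$. We use this twice: to remove the transport by $u^3$ from the Strichartz estimates, and to remove it from the equation of the stratified part.

Several ingredients come from earlier work. Anisotropic frequency decompositions of this group appear in \cite{LT}, and in \cite{FL}, where decay rates depending on the component are obtained. Treating diffusion as a source term, with a frequency threshold depending on $\ee$, is inspired by Danchin's work on the low Mach number limit \cite{D}. Our first correction is a normal form \cite{Sh} modelled on Alinhac's good unknown \cite{A}; see \cite{DMX} for normal forms in a two-dimensional stratified setting. The second is a truncated version of Ertel's potential vorticity \cite{E}.

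Section \ref{s2} proves Theorem \ref{Th3} and Section \ref{s3} proves Theorem \ref{Th2}. The appendix contains the product laws, the linear estimates, the local theory and the proof of Proposition \ref{Plim}.

\section{Global existence and convergence: proof of Theorem \ref{Th3}}\label{s2}

In this section $C$ depends only on $\nu,\nu',M$.

\subsection{Reformulation}

The change of unknown
\begin{equation}\label{scal}
U_\ee(t,x)\longmapsto\sqrt\ee\,U_\ee(\ee t,\sqrt\ee\,x)
\end{equation}
transforms \eqref{S} into $(S_1)$ and leaves \eqref{lim} invariant. It preserves all the quantities in Theorem \ref{Th3}, up to absolute constants. \emph{We therefore assume $\ee=1$.} Since $\cB(\tth e_4)=\tth e_3$ is a gradient, $V=(u,\theta)=U_1-\tth e_4$ solves
\begin{equation}\label{eqV}
\cL V=-\bP(u\cdot\n V+u^3\pa_3\tth\,e_4),\qquad V(0)=U_0,\qquad\text{where }\cL=\pa_t-L+\bP\cB .
\end{equation}
Let $[0,T^*[$ be its maximal interval of existence (Proposition \ref{Ploc}). We write $V_j=\D_jV$ and $u_S=\Qh u^h$.

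Let $\cC=\{\frac1{12}\leq|\xi|\leq\frac{10}3\}$. For $f$ with spectrum in $2^j\cC$, put $P_jf=(f^h_{osc},2^{-j}\pa_3f_{osc})$ and
\begin{align*}
G_j(f)&=2^{j/2}\|P_jf\|_{L^2_TL^6}+2^{3j/2}\|P_jf\|_{L^1_TL^6},\\
[f]_j&=|f|_j+\mu_{j,1}^{-1}G_j(f)+\mu_{j,1/2}^{-1}\|f_{osc}\|_{L^2_TL^\infty}+2^{-3j/2}\|f_{osc}\|_{L^4_TL^\infty}.
\end{align*}
Bernstein's inequality gives
\begin{equation}\label{bern}
[f]_j\leq C\max(1,2^{-j})|f|_j .
\end{equation}
Dispersion removes the factor $2^{-j}$, as we prove in Section \ref{sStr}.

\begin{prop}\label{Pstr}
For all $\nu,\nu'>0$, $j\in\Z$, and all divergence-free $f$ with spectrum in $2^j\cC$,
$$
[f]_j\leq C\big(\|f(0)\|_{L^2}+\|\cL f\|_{L^1_TL^2}\big).
$$
\end{prop}

We assume $m_1\leq1$ and, until Section \ref{sBoot}, we fix $T<T^*$ such that
\begin{equation}\label{boot}
\Theta(T):=\|u_S-\tv\|_{\cE_T}+\sum_jG_j(V_j)\leq1 .
\end{equation}
Define the functions of time
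$$
n_j=\|V_j\|_{L^2},\qquad g_j=\|\D_ju^h\|_{L^6}+2^{-j}\|\pa_3V_j\|_{L^6},\qquad
\alpha=\sum_j2^{j/2}g_j,\qquad\beta=\sum_j2^{3j/2}g_j .
$$
By Bernstein's inequality, $\|u^h\|_{L^\infty}\leq C\alpha$ and $\sum_j\|\pa_3V_j\|_{L^\infty}\leq C\beta$. By \eqref{boot} and Proposition \ref{Plim},
\begin{equation}\label{ab}
\|\alpha\|_{L^2_T}+\|\beta\|_{L^1_T}\leq C\Big(\|u_S\|_{\cE_T}+\sum_jG_j(V_j)\Big)\leq C .
\end{equation}
For use in Section \ref{s3}, we keep track of the quantity
$$
\kappa=m_1+\|\alpha\|_{L^2_T}+\|\beta\|_{L^1_T}+\iota\leq C,
$$
where $\iota=0$ if $\tth_0=0$ and $\iota=1$ otherwise.

\subsection{A priori estimates}

Set $b_j=S_{j-1}u^3$ and define $R_j$, whose spectrum lies in $2^j\cC$, by
\begin{equation}\label{eqVj}
\D_j(u\cdot\n V+u^3\pa_3\tth\,e_4)=b_j\pa_3V_j+R_j,\qquad\text{so that}\qquad\cL V_j=-\bP(b_j\pa_3V_j+R_j).
\end{equation}

\begin{prop}\label{Pen}
For every $a\in[0,1]$,
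$$
\sum_j\mu_{j,a}|V_j|_j\leq Cm_a,\qquad\sum_j\mu_{j,a}\|R_j\|_{L^1_TL^2}\leq C\kappa m_a .
$$
\end{prop}

\noindent\textbf{Proof:} write $\mu_j=\mu_{j,a}$, and note that $2^{1/2}\leq\mu_{j+1}/\mu_j\leq2^{3/2}$. Let
$$
N_a=\sum_j\mu_jn_j,\qquad N_a'=\sum_j\mu_j2^jn_j,\qquad s_k=\sum_{l\leq k}2^{3l/2}n_l .
$$
Since $2^{3l/2}/\mu_l$ is nondecreasing, $s_k\leq2^{3k/2}\mu_k^{-1}N_a$. Consequently
\begin{equation}\label{sk}
\|S_{k-1}V\|_{L^\infty}+\|\n S_{k-1}V\|_{L^3}\leq Cs_k,\qquad\sum_k\mu_ks_kg_k\leq\beta N_a .
\end{equation}

\emph{The transport term.} We apply Bony's decomposition to $u^h\cdot\n_hV$ and to $u^3\pa_3V$. With sums over $|k-j|\leq4$, three of the paraproducts satisfy
\begin{gather*}
\|\D_jT_{u^h}\n_hV\|_{L^2}\leq C\alpha\sum_k2^kn_k,\qquad
\|\D_jT_{\n_hV}u^h\|_{L^2}\leq C\sum_ks_kg_k,\\
\|\D_jT_{\pa_3V}u^3\|_{L^2}\leq C\beta\sum_kn_k .
\end{gather*}
For the fourth one we write
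$$
\D_jT_{u^3}\pa_3V-b_j\pa_3V_j=\sum_{|k-j|\leq4}[\D_j,b_k]\pa_3V_k+\sum_{|k-j|\leq1}(b_k-b_j)\D_j\pa_3V_k .
$$
We have $\|\pa_3V_k\|_{L^6}\leq2^kg_k$, and $\|b_k-b_j\|_{L^3}\leq C2^{-k}s_k$ in the second sum. By \eqref{comm} and \eqref{sk}, the $L^2$ norm of this expression is at most $C\sum_{|k-j|\leq4}s_kg_k$.

Each term of the two remainders is the product of a factor $\D_ku^h$ or $\pa_3V_k$, which we take in $L^6$, and of a factor in $L^2$. By Bernstein's inequality from $L^{3/2}$ to $L^2$, their $j$-th blocks are bounded in $L^2$ by
$$
C2^{j/2}\sum_{k\geq j-3}2^kg_k(n_{k-1}+n_k+n_{k+1}).
$$
After multiplication by $\mu_j$ and summation, all these terms are bounded by $C(\alpha N_a'+\beta N_a)$.

\emph{The term $u^3\pa_3\tth$.} Let $\tau_a=\sum_k2^k\mu_{k,a}\|\D_k\tth\|_{L^2(\R)}$. The one-dimensional heat equation gives
\begin{equation}\label{heat}
\|\tau_a\|_{L^1(\R_+)}\leq C\|\tth_0\|_{Y^a},\qquad\|\tau_0\|_{L^1(\R_+)}+\|\tth\|_{L^2L^\infty}\leq C\iota .
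\end{equation}
As $\sum_k\|\D_k\pa_3\tth\|_{L^\infty}\leq C\tau_0$, the paraproduct $T_{\pa_3\tth}u^3$ and the remainder are bounded in $X^a$ by $C\tau_0N_a$. For the other paraproduct, Bernstein's inequality in $x_3$ gives
$$
\|b_k\,\D_k\pa_3\tth\|_{L^2}\leq\|b_k\|_{L^\infty_{x_3}L^2_{x_h}}\|\D_k\pa_3\tth\|_{L^2(\R)}\leq CN_0\,2^k\|\D_k\tth\|_{L^2(\R)} .
$$
Therefore
\begin{equation}\label{prodth}
\|u^3\pa_3\tth\|_{X^a}\leq C(\tau_0N_a+\tau_aN_0),
\end{equation}
and altogether
\begin{equation}\label{Rj}
\sum_j\mu_j\|R_j\|_{L^2}\leq C\big(\alpha N_a'+(\beta+\tau_0)N_a+\tau_aN_0\big).
\end{equation}

\emph{The energy estimate.} Take the $L^2$ inner product of \eqref{eqVj} with $V_j$. The term $\bP\cB V_j$ disappears, and
$$
\big|(b_j\pa_3V_j|V_j)_{L^2}\big|=\frac12\Big|\int\pa_3b_j\,|V_j|^2dx\Big|\leq C\beta n_j^2 .
$$
Let $E_a(t)=\sum_j\mu_j|V_j|_j$, computed on $[0,t]$. It is finite because $V\in\cE_T$, and we obtain
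$$
E_a(t)\leq C\|U_0\|_{X^a}+C\int_0^t\big(\alpha N_a'+(\beta+\tau_0)N_a+\tau_aN_0\big)dt' .
$$
Since $(N_a')^2\leq N_a\sum_j\mu_j2^{2j}n_j$, the contribution of $\alpha N_a'$ is at most $\frac12E_a(t)+C\int_0^t\alpha^2N_a\,dt'$. Gronwall's lemma, with \eqref{ab} and \eqref{heat}, gives first $E_0(T)\leq C\|U_0\|_{B^{1/2}}$, and then $E_a(T)\leq Cm_a$. The second estimate follows by integrating \eqref{Rj}, since $\|N_a'\|_{L^2_T}\leq E_a(T)$. $\blacksquare$

\medskip
Split $V=V^\ell+V^\sharp$ with $V^\ell=S_0V$, and put $\|f\|_\ell=\sum_j2^{3j/2}|\D_jf|_j$. The case $a=1$ and \eqref{sk} give
\begin{equation}\label{lowhigh}
\|V^\ell\|_\ell+\|V^\sharp\|_{\cE_T}\leq Cm_1,\qquad\|S_{j-1}V\|_{L^\infty_TL^\infty}\leq Cm_1\max(1,2^j).
\end{equation}

\subsection{Strichartz estimates for the solution}

Let $V^{\lin}$ solve $\cL V^{\lin}=0$ with $V^{\lin}(0)=U_0$.

\begin{prop}\label{Pnf}
For every $a\in[0,1]$,
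$$
\sum_j\mu_{j,a}[V_j-V_j^{\lin}]_j\leq C\kappa m_a,\qquad\sum_j\mu_{j,a}[V_j]_j\leq Cm_a .
$$
\end{prop}

\noindent\textbf{Proof:} by Proposition \ref{Pstr}, $[V_j^{\lin}]_j\leq Cn_j(0)$. So it is enough to prove the first estimate.

If $j>0$, then \eqref{lowhigh} gives $\|b_j\pa_3V_j\|_{L^1_TL^2}\leq Cm_1|V_j|_j$. By \eqref{eqVj} and Proposition \ref{Pstr},
\begin{equation}\label{jpos}
[V_j-V_j^{\lin}]_j\leq C\big(m_1|V_j|_j+\|R_j\|_{L^1_TL^2}\big).
\end{equation}

If $j\leq0$, this argument loses a factor $2^{-j}$, and we remove the term $b_j\pa_3V_j$ instead. Let $\theta_{<j}=S_{j-1}\theta$. The last line of \eqref{eqV} gives
$$
\pa_t\theta_{<j}=b_j+r_j,\qquad r_j=\nu'\D\theta_{<j}-S_{j-1}\dv\big((\theta+\tth)u\big).
$$
By \eqref{lowhigh}, $V$ is bounded by $Cm_1$ in $L^\infty+L^3$. For $j\leq0$ the operators $S_{j-1}$ are uniformly bounded from $L^\infty+L^3+L^{3/2}$ to $L^\infty$. Hence
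\begin{equation}\label{rj}
\|\theta_{<j}\|_{L^\infty}+\|b_j\|_{L^\infty}\leq Cm_1,\qquad\|r_j\|_{L^\infty}\leq C2^jm_1\big(1+\|\tth\|_{L^\infty}\big).
\end{equation}
Define
$$
Z_j=\bP(\theta_{<j}\,\pa_3V_j).
$$
This field is divergence-free, has its spectrum in $2^j\cC$, and satisfies $\|Z_j\|_{L^2}\leq Cm_12^jn_j$. By \eqref{bern}, $[Z_j]_j\leq Cm_1|V_j|_j$.

Let $\cA=\bP\cB\bP$. In $\pa_tZ_j$, replace $\pa_tV_j$ by $\cL V_j+LV_j-\cA V_j$. The term $\bP(b_j\pa_3V_j)$ coming from $\pa_t\theta_{<j}$ cancels the one in \eqref{eqVj}, and we find
$$
\cL(V_j+Z_j)=\bP\Big(-R_j+r_j\pa_3V_j+\theta_{<j}\,\pa_3(\cL V_j+LV_j)+[\cA,\theta_{<j}]\pa_3V_j\Big)-LZ_j .
$$
From \eqref{rj}, \eqref{heat}, \eqref{eqVj} and $2^j\leq1$ we get
\begin{gather*}
\|r_j\pa_3V_j\|_{L^1_TL^2}+\|\theta_{<j}\pa_3LV_j\|_{L^1_TL^2}+\|LZ_j\|_{L^1_TL^2}\leq Cm_1|V_j|_j,\\
\|\theta_{<j}\pa_3\cL V_j\|_{L^1_TL^2}\leq Cm_1\big(|V_j|_j+\|R_j\|_{L^1_TL^2}\big).
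\end{gather*}
The symbol of $\cA$ is homogeneous of degree zero and smooth away from the origin. Both $\pa_3V_j$ and $\theta_{<j}\pa_3V_j$ have their spectrum in $2^j\cC$, so we may cut this symbol off smoothly near $2^j\cC$. Then \eqref{comm} and \eqref{sk} give
$$
\|[\cA,\theta_{<j}]\pa_3V_j\|_{L^2}\leq Cs_jg_j .
$$
We now apply Proposition \ref{Pstr} to $V_j+Z_j-V_j^{\lin}$, whose initial value is $Z_j(0)$:
\begin{equation}\label{jneg}
[V_j-V_j^{\lin}]_j\leq C\big(m_1|V_j|_j+\|R_j\|_{L^1_TL^2}+\|s_jg_j\|_{L^1_T}\big).
\end{equation}
Multiply \eqref{jpos} and \eqref{jneg} by $\mu_{j,a}$ and sum. Proposition \ref{Pen} and \eqref{sk} conclude the proof. $\blacksquare$

\medskip
Taking $a=1$ and $a=\frac12$, we obtain
\begin{equation}\label{osc}
\sum_jG_j(V_j)+\|V^\ell_{osc}\|_{L^4_TL^\infty}\leq Cm_1,\qquad\|V_{osc}\|_{L^2_TL^\infty}\leq Cm_{1/2}.
\end{equation}
Write $V^\ell=(y,\vartheta)$. The functions $y^3$ and $\vartheta$ are components of $V^\ell_{osc}$, while
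$$
\|y^h\|_{L^4_TL^\infty}^2\leq\|y^h\|_{L^\infty_TL^\infty}\|y^h\|_{L^2_TL^\infty}\leq Cm_1\|\alpha\|_{L^2_T}.
$$
Hence
\begin{equation}\label{L4}
\|V^\ell\|_{L^4_TL^\infty}^2\leq C\kappa m_1 .
\end{equation}

\subsection{Estimates for the stratified part}

Let $\omega=\curl_hu^h=\curl_hu_S$. The identity $u^h\cdot\n_hu^h=\frac12\n_h|u^h|^2+\omega\,(u^h)^\perp$, and the same identity for $u_S$, show that
\begin{equation}\label{eqS}
(\pa_t-\nu\D)u_S=-\Qh(u_S\cdot\n_hu_S)-\Qh\big(\omega\,(u^h_{osc})^\perp\big)-\Qh(u^3\pa_3u^h).
\end{equation}
The low-frequency part of the last term is not controlled by the previous estimates. We show that it is a time derivative, up to admissible errors.

By \eqref{eqVj}, $\pa_tV^\ell+\bP\cB V^\ell=H$, where $H=LV^\ell+F'+F''$ and
$$
F'=-S_0\bP\sum_{j\leq0}R_j,\qquad F''=-S_0\bP\sum_{j\leq0}b_j\pa_3V_j .
$$
The operator $\Omega$ of \eqref{defLam} vanishes on gradients. Writing $H=(H_v,H^4)$, we thus have
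$$
\pa_t\vartheta=y^3+H^4,\qquad\pa_t\Omega(y)=\n_h\vartheta+\Omega(H_v),
$$
and therefore
$$
\pa_t\big(\vartheta\,\Omega(y)\big)=y^3\pa_3y^h+\tfrac12\n_h\big(\vartheta^2-(y^3)^2\big)+H^4\Omega(y)+\vartheta\,\Omega(H_v).
$$
Apply $\Qh$, which removes the horizontal gradient, and add \eqref{eqS}. With $\Xi=\Lambda(V^\ell,V^\ell)$ and $F=F'+F''$, we get
\begin{equation}\label{ertel}
(\pa_t-\nu\D)(u_S+\Xi)=-\Qh(u_S\cdot\n_hu_S)+I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=-\Qh\big(\omega\,(u^h_{osc})^\perp\big),&I_2&=-\Qh\big(V^{\sharp,3}\pa_3u^h+y^3\pa_3V^{\sharp,h}\big),\\
I_3&=\Lambda(F,V^\ell)+\Lambda(V^\ell,F),&I_4&=\Lambda(LV^\ell,V^\ell)+\Lambda(V^\ell,LV^\ell)-\nu\D\Xi .
\end{align*}

\begin{prop}\label{PI}
We have $\|\Xi\|_{\cE_T}\leq Cm_1^2$ and, in the norm of $L^1_TB^{1/2}$,
$$
\|I_1\|\leq Cm_1\|u_S\|_{\cE_T},\qquad\|I_2\|\leq C\kappa\|V^\sharp\|_{\cE_T},\qquad\|I_3\|\leq C\kappa m_1^2,\qquad\|I_4\|\leq Cm_1^2 .
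$$
\end{prop}

\noindent\textbf{Proof:} the product law \eqref{P1} and \eqref{osc} give
$$
\|I_1\|\leq C\|u^h_{osc}\|_{L^2_T\dot B^{1/2}_{6,1}}\|\omega\|_{L^2_TB^{1/2}}\leq Cm_1\|u_S\|_{\cE_T}.
$$
The same law gives
$$
\|I_2\|_{B^{1/2}}\leq C\big(\beta\|V^\sharp\|_{B^{1/2}}+\|V^\ell\|_{B^{3/2}}\|V^\sharp\|_{B^{3/2}}\big).
$$
Here $\|V^\sharp\|_{B^{3/2}}\leq C\|V^\sharp\|_{B^{5/2}}$, because $V^\sharp$ has no low frequencies. This proves the bound on $I_2$.

The law \eqref{P2}, with $s=\frac12$ and $s=\frac52$, gives
\begin{equation}\label{bil}
\|\Lambda(f,f')\|_{\cE_T}+\|\Lambda(Lf,f')\|_{L^1_TB^{1/2}}+\|\Lambda(f,Lf')\|_{L^1_TB^{1/2}}\leq C\|f\|_\ell\|f'\|_\ell .
\end{equation}
Together with \eqref{lowhigh}, this bounds $\Xi$ and $I_4$.

Finally, by \eqref{P2},
$$
\|I_3\|_{B^{1/2}}\leq C\big(\|V^\ell\|_{L^\infty}\|F\|_{B^{3/2}}+\|F\|_{L^\infty}\|V^\ell\|_{B^{3/2}}\big).
$$
Proposition \ref{Pen} with $a=1$ gives $\|F'\|_{L^1_TB^{3/2}}\leq C\kappa m_1$, so $F'$ contributes at most $C\kappa m_1^2$. For $j\leq0$ we have $b_j=S_{j-1}y^3$, whence
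$$
\|F''\|_{L^\infty}\leq Cm_1\beta,\qquad\|F''\|_{B^{3/2}}\leq C\|V^\ell\|_{L^\infty}\sum_{j\leq0}2^{5j/2}n_j .
$$
The last sum is bounded by $Cm_1$ in $L^2_T$. By \eqref{L4}, the contribution of $F''$ is at most
$$
C\big(m_1\|V^\ell\|^2_{L^4_TL^\infty}+m_1^2\|\beta\|_{L^1_T}\big)\leq C\kappa m_1^2 .\quad\blacksquare
$$

\subsection{Bootstrap and convergence}\label{sBoot}

Let $z=u_S-\tv$ and $k(t)=\|u_S\|_{B^{3/2}}+\|\tv\|_{B^{3/2}}$, so that $\|k\|_{L^2_T}\leq C$. Subtract \eqref{lim} from \eqref{ertel}. The heat estimate for $z+\Xi$, the law \eqref{P1} and Proposition \ref{PI} give, for $t\leq T$,
$$
\|z\|_{\cE_t}\leq C(d+m_1)+C\int_0^tk\,\|z\|_{B^{3/2}}\,dt' .
$$
By interpolation, the last term is at most $\frac12\|z\|_{\cE_t}+C\int_0^tk^2\|z\|_{B^{1/2}}\,dt'$. Gronwall's lemma and \eqref{osc} then show that
$$
\Theta(T)\leq1\quad\Longrightarrow\quad\Theta(T)\leq C(d+m_1).
$$
The function $\Theta$ is continuous on $[0,T^*[$ by dominated convergence, and $\Theta(0)=d$. If $d+m_1$ is small enough, it follows that $\Theta(T)\leq C(d+m_1)\leq\frac12$ for all $T<T^*$.

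Proposition \ref{Pen} with $a=0$ now bounds $\|V\|_{\cE_T}$ independently of $T<T^*$. Hence $T^*=\infty$ by Proposition \ref{Ploc}. Since $u^h-\tv=z+u^h_{osc}$ and $\dot B^{1/2}_{6,1}\subset L^\infty$, the bound on $\Theta$ is the first estimate of Theorem \ref{Th3}. The second one is contained in \eqref{osc}. $\blacksquare$

\section{Optimality: proof of Theorem \ref{Th2}}\label{s3}

We keep the variables \eqref{scal} and the notations of Section \ref{s2}, with $T=\infty$. Here $\tv_0=0$, $\tth_0=0$ and $U_{0,S}=0$. If $m_1$ is small, the solution is global and $\Theta\leq Cm_1$. By \eqref{ab},
$$
\kappa+\|u_S\|_{\cE}\leq Cm_1 .
$$
By Proposition \ref{PI}, $\Xi$ and all the terms on the right of \eqref{ertel} are then $O(m_1^2)$. Thus $\|u_S\|_\cE\leq Cm_1^2$. Since $V^{\lin}_S=0$, Proposition \ref{Pnf} yields
\begin{equation}\label{close}
\|u^h-V^{\lin,h}\|_{L^2L^\infty}\leq Cm_1^2,\qquad\|\theta-V^{\lin,4}\|_{L^2L^\infty}\leq Cm_1m_{1/2}.
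\end{equation}

Fix $\varrho\neq0$ such that $\widehat\varrho$ is smooth, radial, nonnegative and supported in $\{1\leq|\xi|\leq3\}$. Let $\psi=\D^{-1}\pa_2\varrho$ and
$$
\Psi=(\n_h\pa_3\psi,\,-\D_h\psi,\,\pa_1\varrho).
$$
This is a real divergence-free Schwartz field, with $\Psi_S=0$ and $\Psi^h\neq0$. Its velocity satisfies $\Omega=\n_h\pa_2\varrho$, so that
$$
\curl_h\Lambda(\Psi,\Psi)=\pa_1^2\varrho\,\pa_2^2\varrho-(\pa_1\pa_2\varrho)^2 .
$$
At the origin this equals $(\pa_1^2\varrho(0))^2>0$.

\subsection{Lower bounds for the rates}

Let $\lambda\in\{1,\sqrt\ee\}$. Consider a rescaled datum with spectrum in $\{\lambda\leq|\xi|\leq3\lambda\}$ and $L^2$ norm comparable to $h$. The corresponding datum of \eqref{S} has $\cH^\delta$ norm $A\simeq h\lambda^{1/2}(\lambda/\sqrt\ee)^\delta$, and
$$
m_a\simeq h\lambda^{\frac12+a}\simeq A\,\ee^{\delta/2}\lambda^{a-\delta}.
$$
For both values of $\lambda$, we have $m_1\leq CA\ee^{\gamma_1}\leq Cc$. Given $a\in\{\frac12,1\}$, choose $\lambda=1$ if $\delta\leq a$ and $\lambda=\sqrt\ee$ otherwise. Then $m_a\simeq A\ee^{\min(\delta,a)/2}$. By \eqref{close}, with $c$ small, it suffices to find two data satisfying respectively
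\begin{equation}\label{lower}
\|V^{\lin,h}\|_{L^2L^\infty}\gtrsim h\lambda^{3/2},\qquad\|V^{\lin,4}\|_{L^2L^\infty}\gtrsim h\lambda .
\end{equation}

For the first bound, take $U_0=h\lambda^{3/2}\Psi(\lambda x)$. The symbol of $L-\bP\cB$ is bounded for $|\xi|\leq3$ and generates contractions. Hence $|\widehat V^{\lin}(t)-\widehat U_0|\leq Ct|\widehat U_0|$, and $\|V^{\lin}(t)-U_0\|_{L^\infty}\leq Cth\lambda^{3/2}$. So $\|V^{\lin,h}(t)\|_{L^\infty}\gtrsim h\lambda^{3/2}$ on a fixed interval $[0,t_0]$.

For the second bound, take $U_0=\theta_0e_4$, where $\widehat\theta_0$ is $h\lambda^{-2}$ times the indicator function of
$$
\{\lambda\leq|\xi_h|\leq2\lambda,\ |\xi_3|\leq\lambda^2\}.
$$
Then $\|\theta_0\|_{L^2}\simeq h$ and $\theta_0(0)\simeq h\lambda^2$. On this set, $0\leq1-|\xi_h|/|\xi|\leq\lambda^2$. The matrix \eqref{matrix} below therefore differs by $O(\lambda^2)$ from the generator of the rotations of angular speed one. Duhamel's formula gives
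$$
|V^{\lin,4}(t,0)-\theta_0(0)\cos t|\leq C\lambda^2t\,\theta_0(0).
$$
Take the $L^2$ norm over $[0,t_0\lambda^{-2}]$, with $t_0$ small. Since $\int_0^\tau\cos^2t\,dt\gtrsim\tau$ for all $\tau>0$, we obtain the second bound in \eqref{lower}. This proves Point 1.

\subsection{Failure of convergence when $\gamma=\frac12$}

Let $\lambda=\sqrt\ee\leq\frac14$. The rescaled datum is $U_0=\eta\Psi(\lambda x)$, so $m_1\simeq\eta$ and $m_{1/2}\simeq\eta\lambda^{-1/2}$. Its spectrum lies in $\{|\xi|\leq\frac34\}$, hence $S_0V^{\lin}=V^{\lin}$. By Proposition \ref{Pnf} with $a=1$,
$$
\|V^\sharp\|_\cE+\|V^\ell-V^{\lin}\|_\ell\leq C\eta^2 .
$$
Recall also that $\|u_S\|_\cE\leq C\eta^2$. Proposition \ref{PI} shows that $I_1$, $I_2$, $I_3$ and $u_S\cdot\n_hu_S$ are $O(\eta^3)$ in $L^1B^{1/2}$.

By \eqref{bil}, replacing $V^\ell$ by $V^{\lin}$ changes $\Xi$ by $O(\eta^3)$ in $\cE$, and $I_4$ by $O(\eta^3)$ in $L^1B^{1/2}$. Call $\Xi^{\lin}$ and $I_4^{\lin}$ the resulting terms. Their spectra lie in $\{|\xi|\leq6\lambda\}$. By Proposition \ref{Pstr},
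$$
\|V^{\lin}\|_{L^2L^\infty}\leq C\eta\lambda^{-1/2},\qquad\|V^{\lin}\|_{L^\infty L^2}+\lambda\|V^{\lin}\|_{L^2L^2}\leq C\eta\lambda^{-3/2}.
$$
It follows that
$$
\|\Xi^{\lin}\|_{L^2B^{3/2}}+\|I_4^{\lin}\|_{L^1B^{1/2}}
\leq C\|V^{\lin}\|_{L^2L^\infty}\big(\lambda^{5/2}\|V^{\lin}\|_{L^\infty L^2}+\lambda^{7/2}\|V^{\lin}\|_{L^2L^2}\big)\leq C\eta^2\lambda^{1/2}.
$$
Since $u_S(0)=0$, equation \eqref{ertel} gives
$$
\|u_S-e^{\nu t\D}\Xi(0)\|_{L^2B^{3/2}}\leq C\eta^2(\eta+\lambda^{1/2}),\qquad\Xi(0)=\eta^2\lambda\,\Lambda(\Psi,\Psi)(\lambda x).
$$
In the original variables, this is the estimate of Point 2.

Finally, choose a test function $\phi(t,x)$ such that $\langle e^{\nu t\D}\curl_h\Lambda(\Psi,\Psi),\phi\rangle=1$. As $\curl_hv_\ee^h=\curl_hU^h_{\ee,S}$, we get
$$
\liminf_{\ee\to0}\,\langle\curl_hv^h_\ee,\phi\rangle\geq\eta^2-C\eta^3,
$$
which is positive for small $\eta$. $\blacksquare$

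\section{Appendix}

\subsection{Littlewood--Paley decomposition and product laws}\label{sLP}

We follow \cite[Chapter 2]{BCD}. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac34]$ and supported in $[0,\frac43]$, and let $\varphi(r)=\chi(r/2)-\chi(r)$. Then $\D_j=\varphi(2^{-j}|D|)$, $S_j=\chi(2^{-j}|D|)$ and $\|f\|_{\dot B^s_{p,1}}=\sum_j2^{js}\|\D_jf\|_{L^p}$. On functions of $x_3$ alone, these operators reduce to the one-dimensional ones. Bony's decomposition reads
$$
fg=T_fg+T_gf+\sum_{|k-k'|\leq1}\D_kf\,\D_{k'}g,\qquad T_fg=\sum_kS_{k-1}f\,\D_kg ,
$$
and the $k$-th term of $T_fg$ has its spectrum in $2^k\cC$. For $\zeta\in C_c^\infty(\R^3)$ we have the commutator estimate \cite[Lemma 2.97]{BCD}
\begin{equation}\label{comm}
\|[\zeta(2^{-j}D),f]g\|_{L^2}\leq C_\zeta2^{-j}\|\n f\|_{L^3}\|g\|_{L^6}.
\end{equation}
We use the embeddings $B^{3/2}\subset\dot B^{1/2}_{6,1}\subset L^\infty$ and $B^{1/2}\subset L^3$, and the two product laws
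\begin{align}
\|fg\|_{B^{1/2}}&\leq C\|f\|_{\dot B^{1/2}_{6,1}}\|g\|_{B^{1/2}},\label{P1}\\
\|f\n g\|_{B^s}&\leq C_s\big(\|f\|_{L^\infty}\|g\|_{B^{s+1}}+\|g\|_{L^\infty}\|f\|_{B^{s+1}}\big),\qquad s>0.\label{P2}
\end{align}
In both, the paraproduct by $f$ and the remainder are bounded using $\|f\|_{L^\infty}$. For the other paraproduct, use $\|S_{k-1}g\|_{L^3}\leq C\|g\|_{B^{1/2}}$ in \eqref{P1}, and $\|S_{k-1}\n g\|_{L^\infty}\leq C2^k\|g\|_{L^\infty}$ in \eqref{P2}. The same proofs apply when time norms are taken before summing over the blocks.

\subsection{Strichartz estimates}\label{sStr}

Let $p(\xi)=|\xi_h|/|\xi|$. The second estimate below is due to Lee and Takada \cite{LT}. We reprove it along the way.

\begin{lem}\label{Ldisp}
If $g$ has its spectrum in $2^j\cC$, then
$$
\big\|e^{\pm itp(D)}\pa_3|D|^{-1}g\big\|_{L^2(\R;L^6)}\leq C2^j\|g\|_{L^2},\qquad
\big\|e^{\pm itp(D)}g\big\|_{L^4(\R;L^\infty)}\leq C2^{3j/2}\|g\|_{L^2}.
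$$
\end{lem}

\noindent\textbf{Proof:} we use the theorem of Keel and Tao \cite{KT} in the following form. Let $W(t)$ be uniformly bounded on $L^2$, with $\|W(t)W(t')^*\|_{L^1\to L^\infty}\leq C|t-t'|^{-\varsigma}$. Then $g\mapsto W(t)g$ is bounded from $L^2$ to $L^2L^6$ if $\varsigma=\frac32$, and to $L^4L^\infty$ if $\varsigma=\frac12$.

By scaling we may take $j=0$. Let $\zeta\in C_c^\infty(]0,\infty[)$ equal $1$ on $[\frac1{12},\frac{10}3]$. For $k\in\Z$ set
$$
\zeta_k(\xi)=\zeta(|\xi|)\,\varphi\big(2^{-k}|\xi_h|/|\xi_3|\big),\qquad\sigma=2^{-|k|},
$$
so that $\sum_k\zeta_k=\zeta(|\xi|)$ almost everywhere. We change variables as follows:
\begin{align*}
&k\leq0:&&\xi=(\sigma\eta_h,\eta_3),&&p(\xi)=\sigma q_\sigma(\eta),&&q_\sigma=|\eta_h|/|\xi|;\\
&k>0:&&\xi=(\eta_h,\sigma\eta_3),&&p(\xi)=1+\sigma^2q_\sigma(\eta),&&q_\sigma=-\eta_3^2/\big(|\xi|(|\xi|+|\eta_h|)\big).
\end{align*}
In the variable $\eta$, the cut-offs are supported in a fixed compact subset of $\{\eta_h\neq0,\ \eta_3\neq0\}$, with uniformly bounded derivatives. Near this set, $q_\sigma(\eta)$ is smooth in $(\sigma,\eta)$ for $\sigma\in[0,1]$.

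With $r=|\xi_h|$, one computes $p_r=\xi_3^2|\xi|^{-3}$ and $p_{rr}p_{33}-p_{r3}^2=-\xi_3^2|\xi|^{-6}$. Hence $\det\n^2p=-\xi_3^4/(|\xi_h||\xi|^9)$, and in both cases
$$
\det\n^2_\eta q_\sigma=-\frac{\eta_3^4}{|\eta_h|\,|\xi|^9}.
$$
This stays away from zero, uniformly for $\sigma\in[0,1]$. By stationary phase \cite[Chapter VIII]{St}, the integral of $e^{i(x\cdot\eta+tq_\sigma(\eta))}$ against any such cut-off is $O((1+|t|)^{-3/2})$, uniformly in $x$ and $\sigma$.

Apply the Keel--Tao theorem in the rescaled variables. The Jacobian is $\sigma^2$ for $k\leq0$ and $\sigma$ for $k>0$, and time is multiplied by $\sigma$ and $\sigma^2$ respectively. Scaling back, we obtain
$$
\|e^{\pm itp(D)}\zeta_k(D)g\|_{L^2L^6}\leq C\|g\|_{L^2}\times
\begin{cases}\sigma^{\frac23-\frac12}&\text{if }k\leq0,\\ \sigma^{\frac13-1}&\text{if }k>0.\end{cases}
$$
For $k>0$, the multiplier $\xi_3/|\xi|$ is $O(\sigma)$ on the support of $\zeta_k$. The resulting factors $\sigma^{1/6}$ and $\sigma^{1/3}$ are summable in $k$, which proves the first estimate.

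For the second one, the same decomposition bounds the kernel of $e^{\pm itp(D)}\zeta(|D|)^2$ by
$$
C\sum_{k\leq0}\frac{\sigma^2}{(1+\sigma|t|)^{3/2}}+C\sum_{k>0}\frac{\sigma}{(1+\sigma^2|t|)^{3/2}}\leq C|t|^{-1/2},
$$
and we apply the Keel--Tao theorem with $\varsigma=\frac12$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{Pstr}:} the energy estimate gives
\begin{equation}\label{enlin}
|f|_j\leq C\big(\|f(0)\|_{L^2}+\|\cL f\|_{L^1_TL^2}\big).
\end{equation}
By \eqref{bern}, this settles the case $j>0$. Let $j\leq0$, and write
$$
(\pa_t-\nu\D+\bP\cB)f=\cL f+(\nu'-\nu)\D f^4\,e_4 .
$$
The right-hand side is divergence-free, and its $L^1_TL^2$ norm is bounded by the right-hand side of \eqref{enlin}. By Duhamel's formula and Minkowski's inequality, it is therefore enough to treat $f=e^{\nu t\D}e^{-t\bP\cB}f_0$.

At frequency $\xi$, the divergence-free oscillating vectors have the orthonormal basis
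$$
\mathbf a=\Big(\frac{\xi_3}{|\xi|}\frac{\xi_h}{|\xi_h|},\,-p(\xi),\,0\Big),\qquad e_4 .
$$
We have $\bP\cB\mathbf a=p\,e_4$ and $\bP\cB e_4=-p\,\mathbf a$. In this basis, the symbol of $L-\bP\cB$ is
\begin{equation}\label{matrix}
\begin{pmatrix}-\nu|\xi|^2&p(\xi)\\-p(\xi)&-\nu'|\xi|^2\end{pmatrix}.
\end{equation}
Each component of $e^{-t\bP\cB}f_{0,osc}$ is thus of the form $\sum_\pm e^{\pm itp(D)}g_\pm$, with $|\widehat g_\pm|\leq|\widehat f_0|$. For the horizontal components we have moreover $|\widehat g_\pm|\leq\frac{|\xi_3|}{|\xi|}|\widehat f_0|$. So the first estimate of Lemma \ref{Ldisp} applies to every component of $P_je^{-t\bP\cB}f_0$.

On functions with spectrum in $2^j\cC$, the operator $e^{\nu t\D}$ has norm at most $Ce^{-c2^{2j}t}$ in every $L^r$ \cite[Lemma 2.4]{BCD}. H\"older's inequality in time then gives
\begin{gather*}
\|P_jf\|_{L^2L^6}+2^j\|P_jf\|_{L^1L^6}\leq C2^j\|f_0\|_{L^2},\\
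\|f_{osc}\|_{L^4L^\infty}+2^{j/2}\|f_{osc}\|_{L^2L^\infty}\leq C2^{3j/2}\|f_0\|_{L^2}.
\end{gather*}
Since $\mu_{j,1}=2^{3j/2}$ and $\mu_{j,1/2}=2^j$ for $j\leq0$, this is the desired bound. $\blacksquare$

\subsection{Local existence}

\begin{prop}\label{Ploc}
Let $U_0\in B^{1/2}$ and $\tth_0\in\dot B^{-1/2}_{2,1}(\R)$. Then \eqref{eqV} has a unique maximal solution, which belongs to $\cE_T$ for all $T<T^*$. If $\|V\|_{L^2_{T^*}B^{3/2}}<\infty$, then $T^*=\infty$. The same holds for \eqref{lim}.
\end{prop}

\noindent\textbf{Proof:} this is the usual Fujita--Kato argument. By \eqref{prodth} with $a=0$, we have $\|u^3\pa_3\tth\|_{B^{1/2}}\leq C\tau_0\|V\|_{B^{1/2}}$, where $\tau_0\in L^1(\R_+)$. Cut $\R_+$ into finitely many intervals on which $\int\tau_0$ is small, and use \eqref{enlin}. This solves the linear problem $\cL V+u^3\pa_3\tth\,e_4=F$, with
$$
\|V\|_{\cE_T}\leq C\big(\|V(0)\|_{B^{1/2}}+\|F\|_{L^1_TB^{1/2}}\big).
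$$
By \eqref{P1},
$$
\|u\cdot\n V'\|_{L^1_TB^{1/2}}\leq C\|u\|_{L^2_TB^{3/2}}\|V'\|_{L^2_TB^{3/2}} .
$$
The free solution is small in $L^2_TB^{3/2}$ when $T$ is small, so a contraction in this space gives existence and uniqueness. If $T^*<\infty$ and $V\in L^2_{T^*}B^{3/2}$, the nonlinear term belongs to $L^1_{T^*}B^{1/2}$. Then $V(t)$ converges in $B^{1/2}$ as $t\to T^*$, and the solution extends, a contradiction. The proof for \eqref{lim} is identical. $\blacksquare$

\subsection{Proof of Proposition \ref{Plim}}\label{sLim}

Let $\tv$ be the maximal solution, defined on $[0,T^*[$. Constants depend on $\nu$ and $M$. By parabolic smoothing, $\n\tv(t)\in H^\infty$ for $t>0$. The vorticity $\omega=\curl_h\tv$ solves $\pa_t\omega+\tv\cdot\n_h\omega=\nu\D\omega$. Hence $\|\omega(t)\|_{L^2}=\|\n_h\tv(t)\|_{L^2}$ is nonincreasing.

\emph{Step 1: $\omega$ is bounded in $L^4_{T^*}L^2$.} We split the datum at each frequency, in the spirit of \cite{Ca,GP}. Let
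$$
c_j=\sum_k2^{-|j-k|/4}\,2^{k/2}\|\D_k\tv_0\|_{L^2},\qquad\text{so that}\quad\sum_jc_j\leq C .
$$
Fix $j$ and put $w=S_j\tv_0$. Bernstein's inequality gives
$$
\|\tv_0-w\|_{L^2}\leq C2^{-j/2}c_j,\quad\|\n w\|_{L^2}\leq C2^{j/2}c_j,\quad\|w\|_{L^4}\leq C2^{j/4}c_j,\quad\|\n w\|_{L^\infty}\leq C2^{2j}.
$$
For $T<T^*$ we have $\tv\in L^8_TL^4$, so $\tv\otimes\tv\in L^2_TL^2$. It follows that $z=\tv-w$ belongs to $C([0,T];L^2)\cap L^2_T\dot H^1$. It solves
$$
\pa_tz-\nu\D z+\Qh(\tv\cdot\n_hz+z\cdot\n_hw)=\nu\D w-\Qh\dv_h(w\otimes w),
$$
and therefore
$$
\frac d{dt}\|z\|_{L^2}^2+\nu\|\n z\|_{L^2}^2\leq C2^{2j}\|z\|_{L^2}^2+C2^jc_j^2 .
$$
For $t\leq2^{-2j}$ and $t<T^*$, Gronwall's lemma and the monotonicity of $\|\omega\|_{L^2}$ give
$$
t\|\omega(t)\|_{L^2}^2\leq\int_0^t\|\n\tv\|_{L^2}^2\,dt'\leq C2^{-j}c_j^2 .
$$
Using this on each interval $[2^{-2j-2},2^{-2j}]$, we obtain $\int_0^{T^*}\|\omega\|_{L^2}^4\,dt\leq C\sum_jc_j^4\leq C$.

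\emph{Step 2: the critical norm.} For $b\in\R^3$, the difference $z_b=\tv(\cdot+b)-\tv$ belongs to $L^2$ and solves
$$
\pa_tz_b-\nu\D z_b+\Qh\big(\tv(\cdot+b)\cdot\n_hz_b+z_b\cdot\n_h\tv\big)=0 .
$$
Hence
$$
\frac12\frac d{dt}\|z_b\|_{L^2}^2+\nu\|\n z_b\|_{L^2}^2\leq\|\omega\|_{L^2}\|z_b\|_{L^4}^2\leq\frac\nu2\|\n z_b\|_{L^2}^2+C\|\omega\|_{L^2}^4\|z_b\|_{L^2}^2 .
$$
By Step 1, $\|\n z_b\|_{L^2_{T^*}L^2}\leq C\|z_b(0)\|_{L^2}$. Now $\|f\|_{B^{1/2}}$ is equivalent to $\int\|f(\cdot+b)-f\|_{L^2}|b|^{-7/2}db$ \cite[Theorem 2.36]{BCD}. Minkowski's inequality thus gives $\|\tv\|_{L^2_{T^*}B^{3/2}}\leq C$, and $T^*=\infty$ by Proposition \ref{Ploc}. Finally, \eqref{P1} bounds $\tv\cdot\n_h\tv$ in $L^1B^{1/2}$, and the heat estimate gives $\|\tv\|_\cE\leq C$. $\blacksquare$

\end{document}
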